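\documentclass[a4paper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}_{+}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\title{Spacings of Complex Eigenvalues in the One-dimensional
non-Hermitian Anderson Model down to the Real Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldsheid and Khoruzhenko showed that the eigenvalues of the non-Hermitian
Anderson model on a ring of $n$ sites are regularly spaced at any fixed
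distance from the real axis. We find the exact range and accuracy of this
law for independent bounded potentials with a density of bounded variation,
and almost every value of the non-Hermiticity parameter. The law holds as
soon as $v=n\im z$ is large, with a relative error of order
$(\ln\ln v/v)^{1/2}$, and neither the range nor this order can be improved.
For $v$ of order one we identify the limiting eigenvalue process and compute
the density of the imaginary parts in closed form. A version with a
logarithmic loss holds for every non-constant bounded distribution.
\end{abstract}

\section{Introduction}

The non-Hermitian Anderson model (NHA model) is the operator
\begin{equation}\label{main}
(H_n^g\varphi)_k=-e^g\varphi_{k+1}+q_k\varphi_k-e^{-g}\varphi_{k-1},
\qquad k\in\Z_n=\Z/n\Z,
\end{equation}
with a real potential $q$ and a parameter $g\ge0$. Hatano and Nelson
\cite{HN} proposed it to describe the depinning of flux lines. Let $N(E)$ be
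the integrated density of states of the Hermitian model $g=0$, and put
\[
\gamma(z)=\int\ln|E-z|\,dN(E),\qquad m(z)=\int\frac{dN(E)}{E-z}.
\]
For independent identically distributed $q_k$ the function $\gamma$ is the
Lyapunov exponent, and the following is known as $n\to\infty$.

1. The non-real eigenvalues accumulate on the curves $\gamma(z)=g$. This is
due to Goldsheid and Khoruzhenko \cite{GK1,GK2}; see also \cite{BSB} for a
physical derivation and \cite{WWYZ} for strictly ergodic potentials.

2. If $z$ is an eigenvalue in the upper half-plane and $z^+$ is the next one
to the right, write
\begin{equation}\label{law}
z^+-z=\frac{2\pi i}{n\,m(z)}\,\bigl(1+\delta(z)\bigr).
\end{equation}
Then $\delta(z)\to0$ on the parts of the curves which stay at a fixed
distance from $\R$. This is the main theorem of \cite{GK3}, where it is proved
for selfaveraging deterministic potentials under a mild growth condition. No
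rate is given there, and the next order term is mentioned as a question for
which randomness matters.

3. In the region $\gamma\ge g+\varepsilon$ the eigenvalues are real and
exponentially close to those of $H_n^0$ (Goldsheid and Sodin \cite{GS},
Haeming \cite{Hae}). For regular distributions they therefore inherit the
Poisson statistics of \cite{Mo,Mi}.

These results leave out the points where the curves meet the real axis. This
is where the rigid pattern (\ref{law}) has to give way to the Poisson one, and
we know of no earlier rigorous description of the change. In this paper we
prove the following.

- For every non-constant bounded distribution, and for all $g\le g_0$ at once,
(\ref{law}) holds down to $\im z$ of order $n^{-1}\ln n$ wherever $|m|$ is
bounded below (Theorem \ref{T1}).

- For distributions with a density of bounded variation and almost every $g$,
the logarithm can be removed: $\delta(z)=O\bigl((\ln\ln v/v)^{1/2}\bigr)$ for
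all eigenvalues with $v=n\im z$ large, and only boundedly many non-real
eigenvalues remain (Theorem \ref{T2}). This is the main result. It is sharp
(Theorem \ref{T5}).

- The transition takes place in a randomly located window of size $1/n$. In it
the spectrum converges to a level set of an entire function with Poisson zeros
(Theorem \ref{T3}), and the imaginary parts have an elementary density
(Theorem \ref{T4}).

The main difficulty is that the position of the window fluctuates by
$n^{-1/2}$, that is, by $\sqrt n$ spacings, and is determined by the same
potential as the eigenvalues inside it. A union bound over the possible
positions costs a factor $\ln n$. We avoid it by showing that a short piece of
the ring is enough to smooth the distribution of the position.

\emph{Remarks.} 1. In \cite{GK3} the leading term is written with $f=-m$. The
sign in (\ref{law}) is the one that goes with ordering by increasing real
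part.

2. The reduction to the characteristic polynomial of $H_n^0$ is taken from
\cite{GK3}. We also use the counting idea behind the log-H\"older continuity
of $N$ \cite{CS,BK}, Minami's proof of Poisson statistics \cite{Mi}, and the
random Herglotz functions of Aizenman and Warzel \cite{AW}. Fluctuations of
the Hermitian spectrum on macroscopic and mesoscopic scales are studied in
\cite{KP,Gr}.

3. For singular distributions, and for the exceptional values of $g$, we prove
only Theorem \ref{T1}, and we do not claim that its logarithm is necessary.
Poisson statistics of the unfolded Hermitian spectrum for singular
distributions is the subject of the recent preprint \cite{Han}, which we do
not use.

Section 2 collects the estimates for the Hermitian model. The main results are
stated in Section 3 and proved in Section 4. Appendix A contains the smoothing
argument and Appendix B the computation of the density.

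\section{The independent potentials}

We work under one of two conditions.
\begin{itemize}
\item[{\bf C1}] The $q_k$ are independent, identically distributed, bounded
and not almost surely constant.
\item[{\bf C2}] C1 holds and $q_1$ has a density of bounded variation (for
example, a uniform one).
\end{itemize}
Throughout, $n$ is large and $z=x+iy$ ranges over a fixed bounded subset of the
closed upper half-plane. The constants $c,C>0$ may depend on this set, on the
law of $q_1$ and on parameters declared to be fixed. We write $\|\cdot\|_p$ for
the $L^p(\PP)$ norm and $\CP=\{\im z>0\}$.

If $\D$ is $\Z$, $\Z_n$ or an interval, $H_\D$ is the Hermitian operator on
$\D$ and $G^\D=(H_\D-z)^{-1}$. Thus $m=\E G^\Z_{00}$. For an interval $B$, let
$S_B(z)$ be the ordered product of the matrices
$A_k=\left(\begin{smallmatrix}q_k-z&-1\\1&0\end{smallmatrix}\right)$,
$k\in B$. We use the following known facts.

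(a) Under C1, $\E\|S_B(x)\|^{-1}\le Ce^{-c|B|}$ for real $x$ (\cite{SVW}; see
\cite[Section 4.2]{GS}), and $N$ is H\"older continuous \cite{CKM}.

(b) Under C2, $N\in C^\infty(\R)$ \cite{ST,CK}. Hence $m$ extends smoothly to
$\overline{\CP}$, and $m(E)=-\gamma'(E)+i\pi N'(E)$ on $\R$.

(c) Under C2, $\E\im G^\D_{jj}\le C$ (Wegner's estimate), and for finite $\D$
the probability that $H_\D$ has at least two eigenvalues in an interval
$\Delta$ is at most $C(|\D||\Delta|)^2$ (Minami's estimate). See
\cite{Mi,CGK}.

We also use the Schwarz--Pick inequality: an analytic function on $\CP$ with
$\im f\ge0$ satisfies
\begin{equation}\label{SP}
|f'(z)|\le y^{-1}\im f(z)\le y^{-1}|f(z)|.
\end{equation}

\begin{Prop}\label{loc}
Assume C1 and let $B=[j-\ell,j+\ell]$ be an interval in $\D$. Then
$\E|G^\D_{jj}-G^B_{jj}|\le Cy^{-4}e^{-c\ell}$.
\end{Prop}
\emph{Proof.} Put $d_I=\det(H_I-z)$. By the resolvent identity and Cramer's
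rule, the difference is at most
$y^{-2}(|d_{[j+1,j+\ell]}|^{-1}+|d_{[j-\ell,j-1]}|^{-1})$. Up to sign, the
entries of $S_{[1,\ell]}(z)$ are $d_{[1,\ell]}$, $d_{[2,\ell]}$,
$d_{[1,\ell-1]}$ and $d_{[2,\ell-1]}$. Removing an end-point of the interval
multiplies $d$ by a diagonal resolvent entry, which is at most $1/y$ in
modulus. All four polynomials have real zeros, so their moduli increase with
$y$. Hence $|d_{[1,\ell]}|\ge cy^2\|S_{[1,\ell]}(x)\|$, and (a) applies. \eop

For $B\subset\D$ let $\mu_B^\D$ be the sum of the spectral measures of $H_\D$
at the sites of $B$. Its mass is $|B|$.

\begin{Prop}\label{count}
Assume C1. For every interval $B\subset\D$, every realization of $q$ and
$0<r\le\frac12$,
\[
\mu_B^\D([x-r,x+r])\le C\bigl(1+|B|/\ln(1/r)\bigr).
\]
\end{Prop}
\emph{Proof.} Let $\mathsf P$ be the spectral projection on $[x-r,x+r]$. A unit
vector $\varphi$ in its range has $\|(H_\D-x)\varphi\|\le r$. Solving the
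recurrence along $B$, we see that $1_B\varphi$ is within $re^{C|B|}$ of the
space of exact solutions at energy $x$, which has dimension at most two.
Hence the squared Hilbert--Schmidt norm of $1_B\mathsf P$, which is the
quantity to be estimated, is at most $2+|B|r^2e^{2C|B|}$. This is at most $3$
if $|B|\le c\ln(1/r)$. In general, cut $B$ into pieces of this length or into
single sites. \eop

Put $P_n(z)=\det(H_n^0-z)$ and $m_n=-P_n'/(nP_n)=n^{-1}\tr G^{\Z_n}$. For an
arc $I\subseteq\Z_n$ let $Z_I=\sum_{j\in I}G^{\Z_n}_{jj}$. For a fixed
$\alpha\ge2$ define
\[
Q(x,y)=\{\zeta:\ |\re\zeta-x|\le\alpha y,\ y/\alpha\le\im\zeta\le\alpha y\},
\qquad \sigma(z)=|m(z)|+y^{1/3}.
\]
By (\ref{SP}), $\sigma$ varies by at most a constant factor on $Q(x,y)$.

\begin{Thm}\label{LL}
Assume C1 and fix $A,D\ge1$. For every arc $I$, $y\ge n^{-A}$ and
$1\le p\le\ln n$, with $\sigma=\sigma(x+iy)$,
\begin{gather}
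\PP\Bigl\{\sup_{Q(x,y)}\bigl|Z_I-|I|m\bigr|>
C\Bigl(\sqrt{\frac{pn\sigma}{y}}+\frac py\Bigr)\Bigr\}\le e^{-Dp},\label{LL1}\\
\E\bigl|Z_I(z)-|I|m(z)\bigr|^2\le C|I|\sigma/y.\label{LL2}
\end{gather}
\end{Thm}
\emph{Proof.} Let $l=\ln(2+1/y)$ and $\ell_0=\lceil K_0l\rceil$, with $K_0$ a
large constant. Cut $I$ into blocks $B$ of length $\ell_0$, one of them
possibly shorter. Let $Z_B^i$ be the sum over $j\in B$ of the diagonal
resolvent entries for the $2^i\ell_0$-neighborhood of $B$. Here
$0\le i\le i_*$, where $i_*$ is the first index with $2^i\ell_0\ge K_0\ln n$,
so that $2^{i_*}\le C\ln n/l$.

Split the spectral integrals at $|E-x|=r:=\min(y^{1/4},\frac12)$. By
Proposition \ref{count} the part $|E-x|\le r$ has bounded mass. Hence
\[
|Z_B^i|\le C/y,\qquad |Z_B|^2\le Cy^{-1}\im Z_B+2|B|^2r^{-2}.
\]
By Proposition \ref{loc}, $\E G^{\Z_n}_{jj}-m$ is exponentially small in $n$.
Since $ly^{1/2}\le Cy^{1/3}$, we get $\E|Z_B|^2\le C|B|\sigma/y$. For large
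$K_0$, Proposition \ref{loc} and the bound $|G_{jj}|\le1/y$ also give
\[
\E|Z_B-Z_B^i|^2\le C|B|e^{-c2^i\ell_0}.
\]
So, with $Z_B^{-1}=0$, the variables $Z^i_B-Z^{i-1}_B$ are bounded by $C/y$ and
have second moments at most $C|B|e^{-c2^i}\sigma/y$.

For each $i$ these variables split into $C2^i$ families of independent ones.
For independent centered $\eta_k$ with $|\eta_k|\le b$, Bernstein's inequality
gives $\|\sum\eta_k\|_p\le C(p\sum\E|\eta_k|^2)^{1/2}+Cpb$, and the last term
is not needed for $p\le2$. Summing over the families and over $i$, we find
\[
\Bigl\|\sum_B(Z_B^{i_*}-\E Z_B^{i_*})\Bigr\|_p\le
C\sqrt{\frac{p|I|\sigma}y}+C\,\frac{p\ln n}{ly}.
\]
If $y\le n^{-1/2}$, the last term is at most $Cp/y$. Otherwise it is at most
$C\sqrt{pn\sigma/y}$, because $p\ln^2n\le Cny^{4/3}$. The centered sum on the
left differs from $Z_I-|I|m$ by at most $n^{-D-3}$ in $L^2$ if $K_0$ is large.
Taking $p=2$ gives (\ref{LL2}). To get (\ref{LL1}), use Cauchy's formula to
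bound the supremum by an average over the boundary of a larger box, and apply
the inequalities of Minkowski and Markov to the two parts. \eop

Under C2 the function $\sigma$ is bounded. Then (\ref{LL1}) with large $D$ and
the trivial bound $Cn/y$ show that, for each fixed $r$,
\begin{equation}\label{mom}
\Bigl\|\sup_{Q(x,y)}\bigl|Z_I-|I|m\bigr|\,\Bigr\|_r\le C\sqrt{n/y},
\qquad y\ge1/n.
\end{equation}
Define
\[
X_I(z)=\int\ln|E-z|\,d\mu_I^{\Z_n}(E)-|I|\gamma(z).
\]
This is additive in $I$, and $X_{\Z_n}=\ln|P_n|-n\gamma$.

\begin{Prop}\label{X}
Assume C2 and fix $r\ge1$. For $z,z'\in\overline{\CP}$,
\[
\|X_I(z)\|_r\le C\sqrt n,\qquad \|X_I(z)-X_I(z')\|_r\le C\sqrt{1+n|z-z'|}.
\]
\end{Prop}
\emph{Proof.} We have $|\nabla X_I|=|Z_I-|I|m|$ and
$\partial_yX_I=\im(Z_I-|I|m)$. Let $s\le1/n$. Then $\|\im Z_I(x+is)\|_1\le Cn$
by (c). Also $\|\im Z_I(x+is)\|_{2r}\le C/s$, by (\ref{mom}) and because
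$s\im Z_I(x+is)$ increases with $s$. By H\"older's inequality
$\|\im Z_I(x+is)\|_r\le Cn^\theta s^{\theta-1}$ with $\theta=1/(2r-1)$, and the
integral of this over $(0,1/n)$ is bounded. Now join $z$ to $z'$ by a path that
rises by $|z-z'|+1/n$, runs across and descends. With (\ref{mom}) this gives
the second bound.

It remains to estimate $X_I(iR)$ for one fixed $R\ge2\sup\|H_n^0\|$. Expand
the logarithm in powers of $E/(iR)$. For $k<n$ the sum
$\sum_{j\in I}((H_n^0)^k)_{jj}$ has mean $|I|\int E^kdN$. Its terms are bounded
by $(R/2)^k$ and are independent at distances greater than $k$. So its
deviation from $|I|\int E^kdN$ has $L^r$ norm at most $Ck\sqrt n(R/2)^k$, a
bound which is trivial for $k\ge n$. Summation over $k$ completes the proof.
\eop

Let $\mathcal E$ be the set of entire functions $\Psi\not\equiv0$ which are
locally uniform limits of real polynomials with real zeros. We give it the
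topology of locally uniform convergence and put $M_\Psi=-\Psi'/\Psi$ on $\CP$.
Then $\im M_\Psi\ge0$.

On the set $\{\Psi(0)\ne0\}$, convergence in $\mathcal E$ is equivalent to
convergence of $\Psi(0)$ and of $M_\Psi$ at a dense set of points. Indeed, if
$M_{\Psi_k}\to M_\Psi$ at such points, then by (\ref{SP}) the functions
$\Psi_k/|\Psi_k(i)|$ are locally bounded in $\CP$. They are then locally
bounded in $\C$, since $|\Psi_k(u+iv)|$ is an even function of $v$ which
increases with $|v|$. All their limit points are non-zero multiples of $\Psi$,
so $\Psi_k/\Psi_k(0)\to\Psi/\Psi(0)$.

For $E_*\in\R$ put $a=\gamma'(E_*)$, $\rho=N'(E_*)$ and $m_*=-a+i\pi\rho$. Let
$\{\xi\}$ be the Poisson process of intensity $\rho$ on $\R$, and let
\begin{equation}\label{psi}
\psi(w)=e^{aw}\lim_{r\to\infty}\prod_{|\xi|\le r}\Bigl(1-\frac w\xi\Bigr),
\qquad M(w)=M_\psi(w)=-a+\lim_{r\to\infty}\sum_{|\xi|\le r}\frac1{\xi-w}.
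\end{equation}
The limits exist almost surely and $M$ is a shift-covariant function of
$\{\xi\}$ \cite[Section 4]{AW}. We have $\E M(w)=m_*$ and
$\E|M(w)-m_*|^2=\pi\rho/\im w$.

\begin{Prop}\label{Poi}
Assume C2. If $x_n\to E_*$ is a deterministic sequence, then
$P_n(x_n+\cdot/n)/P_n(x_n)$ converges to $\psi$ in distribution in
$\mathcal E$.
\end{Prop}
\emph{Proof.} It suffices to show that $M_n(w)=m_n(x_n+w/n)$ converges to $M$
in distribution. Cut the ring into intervals of length about $\sqrt n$, and let
$\tilde M_n$ be the analogue of $M_n$ for the direct sum of their operators.
Use (c) for the sites within $\ln^2n$ of a cut and Proposition \ref{loc} for
the others. This gives $\E|\im M_n(w)-\im\tilde M_n(w)|\to0$, and so
$\E\im\tilde M_n(w)\to\pi\rho$.

The rescaled spectrum of the direct sum is a superposition of independent,
uniformly negligible point processes. Its mean measure has a bounded density
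and, by the last limit, tends vaguely to $\rho\,d\xi$. By (c), the probability
that one of the processes has two points in a given bounded set is
$O(n^{-1/2})$. So the superposition converges to the Poisson process. The bound
on the mean density controls the tails of the Poisson integrals, whence
$\im M_n\to\im M$ in the sense of finite-dimensional distributions.

By (\ref{LL2}) and (\ref{SP}) the sequence $M_n$ is tight, and any limit
$M_\infty$ satisfies $\E|M_\infty(iv)-m_*|^2\le C/v$. Letting $v\to\infty$, we
see that $M_\infty$ is determined by its imaginary part in the same way as $M$
is. So they have the same law. \eop

\section{Main results}

\subsection{Notations and auxiliary statements}

In the expansion of $\det(H_n^g-z)$ only the two cyclic permutations depend on
$g$, and they contribute $-e^{\pm ng}$. Hence (cf.\ \cite[Section 4]{GK3}) the
eigenvalues of $H_n^g$ are the roots of
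\begin{equation}\label{ev}
P_n(z)=b_n,\qquad b_n=4\sinh^2(ng/2).
\end{equation}
Let $g>0$. Since $m_n\neq0$ in $\CP$ and $|P_n(x+iy)|$ strictly increases with
$y>0$, the eigenvalues in $\CP$ are simple and have distinct real parts. For
such an eigenvalue $z$, let $z^+$ be the next one in $\CP$ in the order of real
parts, and define $\delta(z)$ by (\ref{law}). If there is no next one, put
$\delta(z)=\infty$.

\begin{Prop}\label{det}
Let $q$ be any real potential and $z\in\CP$ an eigenvalue of $H_n^g$. If
$\kappa_n:=ny|m_n(z)|\ge35$, then $z^+$ exists and
\[
\Bigl|\frac{n\,m_n(z)(z^+-z)}{2\pi i}-1\Bigr|\le\frac{30}{\kappa_n}.
\]
\end{Prop}
\emph{Proof.} By (\ref{SP}), $|\ln(m_n(\zeta)/m_n(z))|\le2|\zeta-z|/y\le1$ in
the disk $|\zeta-z|\le y/2$. Solve $\dot\zeta=i/(nm_n(\zeta))$ with
$\zeta(0)=z$. In the disk $|\dot\zeta|\le ey/\kappa_n$, so the solution stays
there for $0\le t\le2\pi$. Moreover $P_n(\zeta(t))=b_ne^{-it}$ and
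$\re\dot\zeta>0$. A vertical half-line in $\CP$ contains at most one point with
$|P_n|=b_n$, so $\zeta(2\pi)=z^+$. It remains to average the inequality
$|m_n(z)/m_n(\zeta(t))-1|\le2e(e-1)t/\kappa_n$ over $[0,2\pi]$. \eop

In particular, if $ny|m(z)|\ge70$ and $|m_n(z)/m(z)-1|\le\frac12$, then
\begin{equation}\label{red}
|\delta(z)|\le2\Bigl|\frac{m_n(z)}{m(z)}-1\Bigr|+\frac{120}{ny|m(z)|}.
\end{equation}
This contains the spacing theorem of \cite{GK3}, since $m_n\to m$ locally
uniformly in $\CP$ for every selfaveraging potential.

Assume now C2. We call a real solution $E_*$ of $\gamma(E_*)=g$ an
\emph{end-point}, and we call $g>0$ \emph{regular} if $\gamma'\ne0$ at all
end-points. There are then finitely many of them. By (b) and Sard's theorem,
almost every $g$ is regular. With an end-point we associate $a,\rho,m_*,\psi$
as in (\ref{psi}), and a sufficiently short fixed closed interval $J$ centered
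at $E_*$.

Let $\Pi$ be the infinite measure on $\mathcal E$ which is the distribution of
$\varsigma e^s\psi$, where $\varsigma=\pm1$ is a fair sign, $s\in\R$ is
distributed according to $ds/|a|$, and $\varsigma,s,\psi$ are independent. Let
$T(\Psi)$ be the real solution of $|\Psi(T+i)|=1$ for which $aT$ is smallest.

\begin{Prop}\label{mass}
$T$ is defined $\Pi$-almost everywhere, and $\Pi\{0\le T\le1\}=1$.
\end{Prop}
\emph{Proof.} Let $a>0$; for $a<0$ reverse the direction of $\R$. The function
$u(t)=\ln|\psi(t+i)|$ has a stationary ergodic derivative $-\re M(t+i)$ with
mean $a$. So $u(t)/t\to a$ as $t\to\pm\infty$, and $T$ exists. Put
$\bar u(t)=\sup_{t'\le t}u(t')$. Then
$\Pi\{0\le T\le1\}=a^{-1}\E[\bar u(1)-\bar u(0)]$. The function $\bar u$ has
stationary ergodic non-negative increments and $\bar u(t)/t\to a$ as
$t\to+\infty$. By the ergodic theorem the expectation equals $a$. \eop

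Let $\Pi_*$ be the law of $\Psi(T+\cdot)$ under the probability measure
$\Pi|_{\{0\le T\le1\}}$. It depends only on $a$ and $\rho$. Finally, put
\[
\kappa(z)=\frac{ny|m(z)|^2}{|m(z)|+y^{1/3}},\qquad
\Theta(v)=\sqrt{\frac{\ln\ln v}{v}}\quad(v\ge3).
\]

\subsection{Statement of results}

\begin{Thm}\label{T1}
Assume C1 and fix $g_0,D>0$. There are $C_1,C_2$ such that, for large $n$, the
following holds with probability at least $1-n^{-D}$. For all $g\in(0,g_0]$,
every eigenvalue $z\in\CP$ of $H_n^g$ with $\kappa(z)\ge C_1\ln n$ satisfies
\[
|\delta(z)|\le C_2\sqrt{\ln n/\kappa(z)}.
\]
\end{Thm}

Wherever $|m|\ge c$, the quantity $\kappa$ is comparable to $ny|m|$, which is
$2\pi$ times the distance to $\R$ measured in spacings. For a fixed $g$ we have
the following sharp result.

\begin{Thm}\label{T2}
Assume C2 and let $g$ be regular.

(i) There is a constant $C$ such that, for all large $K$,
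\[
\limsup_{n\to\infty}\PP\bigl\{|\delta(z)|>C\,\Theta(n\im z)
\text{ for some eigenvalue $z$ with }n\im z\ge K\bigr\}\le\frac C{\ln K}.
\]

(ii) For every $K$, the number of eigenvalues with $0<n\im z\le K$ is bounded
in probability as $n\to\infty$.
\end{Thm}

Thus, for every $\varepsilon>0$, the number of eigenvalues in $\CP$ with
$|\delta(z)|>\varepsilon$ is bounded in probability. In the next three theorems
we assume C2, $g$ is regular, and $E_*$ is an end-point with $\rho>0$.

\begin{Thm}\label{T3}
Let $x_n\in J$ be the solution of $|P_n(x+i/n)|=b_n$ for which $ax$ is
smallest. It exists with probability tending to one, and $\sqrt n(x_n-E_*)$ is
bounded in probability. The point process $\{n(z-x_n)\}$, where $z$ runs
through all the real and non-real eigenvalues of $H_n^g$, converges in
distribution, in the vague topology on $\C$, to $\{w:\Psi(w)=1\}$, where $\Psi$
has the law $\Pi_*$.
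\end{Thm}

\begin{Thm}\label{T4}
For every continuous compactly supported function $\varphi$ on $[0,\infty)$,
\[
\lim_{n\to\infty}\E\sum_{\re z\in J,\ \im z>0}\varphi(n\im z)
=\int_0^\infty\varphi(v)\mathcal R(v)\,dv,
\]
where the sum is over the eigenvalues of $H_n^g$ and
\begin{equation}\label{R}
\mathcal R(v)=\frac1{2\pi|a|}\Bigl[2\pi^2\rho^2+\frac{\pi\rho}v
-\im\bigl(m_*^2\cot(m_*v)\bigr)\Bigr].
\end{equation}
\end{Thm}

\emph{Remark.} We have $\mathcal R(+0)=\pi\rho^2/|a|>0$, so the non-real
eigenvalues are not repelled by the real axis. As $v\to\infty$,
\[
\mathcal R(v)=\frac{|m_*|^2}{2\pi|a|}+\frac\rho{2|a|v}+O(e^{-2\pi\rho v}).
\]
The first term is the inverse of the vertical spacing given by (\ref{law}). The
second adds a logarithmic term to the mean counting function.

\begin{Thm}\label{T5}
Let $0<c_1<\sqrt{\pi\rho}/|m_*|$ and $K\ge3$. Then
\[
\lim_{K'\to\infty}\liminf_{n\to\infty}\PP\bigl\{|\delta(z)|>c_1\Theta(n\im z)
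\text{ for some eigenvalue with }K\le n\im z\le K'\bigr\}=1.
\]
\end{Thm}

So $\Theta$ cannot be replaced in Theorem \ref{T2} by any function of smaller
order, and $\delta$ does not tend to zero uniformly on $\{n\im z\ge K\}$ for
any fixed $K$.

\section{Proofs}

\noindent\underline{Proof of Theorem \ref{T1}}: The spectra of $H_n^g$,
$g\le g_0$, lie in a fixed disk. By (a), $y|m(z)|\le Cy^\nu$ for some $\nu>0$.
Since $\kappa\le ny|m|$, the inequality $\kappa\ge1$ forces $y\ge n^{-A}$ for a
fixed $A$. Cover this part of the disk by polynomially many boxes, and apply
(\ref{LL1}) with $I=\Z_n$, $p=\ln n$ and a large exponent. With probability at
least $1-n^{-D}$ we get, everywhere in this region,
\[
|m_n/m-1|\le C\bigl(\sqrt{\ln n/\kappa}+\ln n/\kappa\bigr).
\]
This event does not involve $g$, and (\ref{red}) completes the proof. \eop

From now on we assume C2 and fix a regular $g$ and an end-point $E_*$. We take
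$J$ so short that $|\gamma'|\ge|a|/2$ on it. For $x\in J$ put
\[
\Psi_x(w)=P_n(x+w/n)/b_n,\qquad \Lambda_x=\ln|\Psi_x(0)|.
\]
The next lemma is proved in Appendix A.

\begin{Lemma}\label{smooth}
There is $\beta_0\in(0,\frac1{100})$ with the following property. Fix
$\beta\in(0,\beta_0]$. Let $x\in J$, let $B$ be an arc of
$\lfloor\beta n\rfloor$ sites, and condition on the potential outside $B$. For
$\varsigma=\pm1$ there is a function $p_\varsigma$ with
$0\le p_\varsigma\le C(\beta n)^{-1/2}$ and $|p_\varsigma'|\le C(\beta n)^{-1}$
such that, for every interval $\Gamma\subset[-\sqrt n,\sqrt n]$,
\[
\PP\{\varsigma\Psi_x(0)>0,\ \Lambda_x\in\Gamma\}=
\int_\Gamma p_\varsigma+O(e^{-c\beta n}).
\]
The constants do not depend on $\beta$ or on the conditioning.
\end{Lemma}

Call a random variable $Y\ge0$ with $\E Y\le n^C$ \emph{stable} if there is an
arc $B$ of $\lfloor\beta_0n\rfloor$ sites such that $\E|Y-Y'|\le e^{-cn}$. Here
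$Y'$ is obtained from $Y$ by replacing the potential on $B$ with an independent
copy. We allow $Y$ to depend also on auxiliary variables independent of $q$.
Since $Y'$ has the law of $Y$ and does not depend on $q|_B$, Lemma
\ref{smooth} gives, for $\lambda\ge1$ and $s\ge1/n$,
\begin{align}
\E[Y;|\Lambda_x|\le\lambda]&\le C\min(1,\lambda/\sqrt n)\,\E Y+e^{-cn},
\label{dec1}\\
\PP\{|\Lambda_x|\le\lambda,\ Y>s\}&\le
C\min(1,\lambda/\sqrt n)\,\PP\{Y>s/2\}+e^{-cn}.\label{dec2}
\end{align}
The second bound is the first one applied to $\min(1,(2Y/s-1)_+)$.

Let $I$ be an arc which misses at least $n/11$ sites, and place $B$ in the
middle of its complement. By Proposition \ref{loc}, resampling on $B$ changes
$Z_I(z)$ by at most $Cny^{-4}e^{-cn}$ in $L^1$. By Cauchy's formula the same is
true of its supremum over a box. The change of $X_I(z)$ is exponentially small
for all $z\in\overline{\CP}$. To see this, integrate from $z$ to $iR$ as in
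Proposition \ref{X}. Use the bound just obtained above the height $e^{-c'n}$,
with $c'$ small, and (c) below it. In the series for $X_I(iR)$ only the terms
with $k\ge n/30$ change. These observations prove the stability of all the
variables to which we apply (\ref{dec1}) and (\ref{dec2}).

The eigenvalues closest to $\R$ require a deterministic lemma.

\begin{Lemma}\label{low}
Let $z=x+i\tau/n$ with $x\in\R$ and $0<\tau\le1$, and put
$v=2+|m_n(x+i/n)|$.

(i) For a continuous branch of the argument in $\CP$,
$|\arg P_n(z)-\arg P_n(x+i/n)|\le Cv$.

(ii) Suppose that $P_n(z)$ is real and that the eigenvalues of $H_n^0$ in
$[x-1/n,x+1/n]$ are $\eta/n$-separated, $0<\eta\le1$. Then
$0\le\ln|P_n(x+i/n)/P_n(z)|\le Cv\ln(v/\eta)$.
\end{Lemma}
\emph{Proof.} Write the eigenvalues of $H_n^0$ as $x+\xi_k/n$. Then
$\sum(\xi_k-i)^{-1}=m_n(x+i/n)$ and $\sum(1+\xi_k^2)^{-1}\le v$. Part (i)
follows from
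\[
\int_0^1\Bigl|\frac\xi{\xi^2+s^2}-\frac\xi{\xi^2+1}\Bigr|ds\le\frac C{1+\xi^2}.
\]

For (ii), let $d=\min_k|\xi_k-i\tau|$, attained at $k=0$, say. The logarithm
equals $\frac12\sum\ln\frac{\xi_k^2+1}{\xi_k^2+\tau^2}\le Cv\ln(2+1/d)$. So it
suffices to show that $d\ge c\eta/v$. If $d<\eta/2$, then $|\xi_k|\ge\eta/2$
for $k\ne0$, and for $0\le s\le1$
\[
\Bigl|\sum_{k\ne0}\frac1{\xi_k-is}\Bigr|\le
v+\sum_{k\ne0}\frac1{|\xi_k-is||\xi_k-i|}\le\frac{Cv}\eta.
\]
Hence the argument of $\prod_{k\ne0}(\xi_k-i\tau)$ is within $C\tau v/\eta$ of
$\pi\Z$. As $P_n(z)$ is real, the same holds for $\xi_0-i\tau$. Therefore
$\tau/d=|\sin\arg(\xi_0-i\tau)|\le C\tau v/\eta$. \eop

Let $\Omega_n$ be the event that all spacings of $H_n^0$ exceed $n^{-4}$. By
(c), $\PP(\Omega_n^c)\le Cn^{-2}$. The following lemma replaces the union bound
over the position of the window.

\begin{Lemma}\label{master}
Fix $\alpha\ge2$ and a sufficiently large $C_0$. Let $x\in J$, $1/n\le y\le1$
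and $h=\max(y,n^{-1/2})$. There is a random variable $V\ge1$ such that the
event $\mathcal A=\{|\Lambda_x|\le C_0nyV\}$ has the following properties.

(i) If $|P_n|=b_n$ at some point of $Q(x,y)$, then $\mathcal A$ occurs.

(ii) If $y=1/n$, then on $\Omega_n$ the number of eigenvalues of $H_n^g$ with
$n|\re z-x|\le\alpha$ and $0<n\im z\le\alpha$ is at most $CV1_{\mathcal A}$.

(iii) On $\mathcal A$ we have $|x-E_*|\le ChV$, and for $v\ge1$
\begin{equation}\label{M}
\E[V;\ \mathcal A,\ V\ge v]\le\frac Cv\,\frac{yh}{h^2+(x-E_*)^2}.
\end{equation}
\end{Lemma}
\emph{Proof.} For each of the two halves $I$ of the ring put
\[
Y_I=\frac1n\sup_{Q(x,y)}\bigl|Z_I-|I|m\bigr|,\qquad
V_I=Y_I+\frac{|X_I(x+iy)-X_I(x)|}{ny}+\frac{|X_I(x)|}{\sqrt n}.
\]
By (\ref{mom}) and Proposition \ref{X}, each moment of $V_I$ is bounded.

Next we control small spacings. Cut the ring into ten nearly equal arcs, and
let $I'$ run through their complements. Let $y_k=2^{-k}/n$ for
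$1\le2^k\le n^3$, and let $u$ run through the points of $(y_k/10)\Z$ within
$(\alpha+2)/n$ of $x$. Let $\chi_0$ equal $0$ below $\frac54$, equal $1$ above
$\frac32$, and be linear in between. Put
\[
L_{I'}=\max_{k,u}\ k\,\chi_0\bigl(y_k\im Z_{I'}(u+iy_k)\bigr).
\]
The argument of $\chi_0$ is at most $\sum_jy_k^2/((E_j-u)^2+y_k^2)$, where
$E_j$ are the eigenvalues of $H_n^0$. If it exceeds $\frac54$, then either two
of the $E_j$ are within $d=2^{-2k/3}/n$ of $u$, or those farther away
contribute more than $\frac14$. By (c) this has probability at most
$C(nd)^2+Cny_k^2/d\le C2^{-4k/3}$. There are at most $C2^k$ points $u$, so
$\PP\{L_{I'}\ge k\}\le C2^{-k/3}$.

Suppose that two eigenvalues within $(\alpha+1)/n$ of $x$ are at distance at
most $y_k/10$. Their eigenvectors have total squared norm at least $1.8$ on one
of the $I'$, and both eigenvalues are within $y_k/10$ of some $u$. Hence
$L_{I'}\ge k$. So on $\Omega_n$ the eigenvalues within $(\alpha+1)/n$ of $x$
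are $\eta/n$-separated, with $\ln(1/\eta)\le C(1+\sum L_{I'})$.

Define $V_0=1+\sum V_I+\sum L_{I'}$ and $V=V_0^2$. For $z\in Q(x,y)$ we have
$|m_n(z)|\le CV_0$. Passing from $z$ to $x$ through $x+iy$, we get
\begin{equation}\label{osc}
\bigl|\ln|P_n(z)|-\ln|P_n(x)|\bigr|\le CnyV_0.
\end{equation}
This proves (i).

Consider an eigenvalue as in (ii). If $n\im z\ge1$, then $\mathcal A$ occurs by
(i). Otherwise it occurs by Lemma \ref{low}(ii) and (\ref{osc}), since
$V_0\ln(CV_0/\eta)\le CV$. The function $\ln P_n$ is injective on $\CP$, because
its derivative has negative imaginary part. So distinct eigenvalues give
distinct values of $\arg P_n$ in $2\pi\Z$. By Lemma \ref{low}(i), the
oscillation of $\arg P_n$ on the rectangle is at most $CV_0$. This proves (ii).

Since $\Lambda_x=n(\gamma(x)-g)+\sum X_I(x)+o(1)$, on $\mathcal A$ we have
$cn|x-E_*|\le C_0nyV+\sqrt nV+1$. This is the first claim of (iii). Finally,
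$V_0-1$ is a sum of twelve stable variables with bounded moments. So
(\ref{dec2}), or (\ref{dec1}) with $Y=1$ when $k$ is small, yields
\[
\PP\{\mathcal A,\ 2^k\le V<2^{k+1}\}\le C\,2^k(y/h)\,2^{-5k}.
\]
Here the term $e^{-cn}$ is absorbed if $2^k\le\sqrt n$. If $2^k>\sqrt n$, then
$2^ky/h\ge1$ and Markov's inequality suffices. Multiply by $2^{k+1}$ and sum
over $2^{k+1}>\max(v,c|x-E_*|/h)$. The result is at most
$C(y/h)\max(v,|x-E_*|/h)^{-3}$, which implies (\ref{M}). \eop

The right-hand side of (\ref{M}) has sum at most $C/v$ over $x\in E_*+y\Z$. For
$y=1/n$, its integral with respect to $n\,dx$ is also at most $C/v$. In both
cases the points with $|x-E_*|>t_0h$ contribute at most $C/t_0$.

\medskip
\noindent\underline{Proof of Theorem \ref{T2}}: Apply (\ref{LL1}) with
$p=\ln n$ to a covering by boxes, and integrate from $iR$. With probability
tending to one,
\begin{equation}\label{crude}
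|m_n(z)|\le C\ln n,\qquad \bigl|\ln|P_n(z)|-n\gamma(z)\bigr|\le n^{2/3}
\qquad\text{for all $z$ with }y\ge1/n.
\end{equation}
On the intersection of this event with $\Omega_n$, every eigenvalue in $\CP$
satisfies $|\gamma(z)-g|\le Cn^{-1/3}$; for $y<1/n$ use Lemma \ref{low}(ii).
The set $\{\gamma=g\}\cap\overline{\CP}$ is compact and $m\ne0$ on it. So
$|m|\ge c$ at all these eigenvalues, and each of them lies either in a fixed
compact subset of $\CP$ or in one of the finitely many sets $J+i(0,1]$.

Part (ii) now follows by summing Lemma \ref{master}(ii) and (\ref{M}) over
$x\in J\cap(E_*+n^{-1}\Z)$, with $\alpha=K+2$.

We turn to (i). On the compact set the claim follows from (\ref{red}) and
(\ref{LL1}) with $p=\ln\ln n$. Cover $J+i[K/n,1]$ by the boxes $Q(x,y)$ with
$\alpha=2$, $y=2^j/n\le1$, $2^j\ge K/2$ and $x\in J\cap(E_*+y\Z)$. For a given
$j$ put
\[
p=2\ln j,\qquad v=e^p,\qquad s=C'\sqrt{p/(ny)}.
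\]
By (\ref{LL1}) we can fix $C'$ so that $\PP\{Y_I>s/2\}\le e^{-3p}$, with $Y_I$
as in the last proof. Call a box bad if it contains an eigenvalue and
$\sup|m_n-m|>2s$ on it. For a bad box $\mathcal A$ occurs, and there are two
cases.

The first case is $V\ge v$. By (\ref{M}), the probability that this happens for
some $x$ is at most $C/v$.

In the second case $V<v$. Then $|x-E_*|\le Chv$, $|\Lambda_x|\le C_0nyv$, and
$Y_I>s$ for one of the halves. There are at most $Chv/y$ such points $x$. By
(\ref{dec2}), each contributes at most $Cv(y/h)e^{-3p}+e^{-cn}$.

So a bad box at the scale $j$ exists with probability at most
$Ce^{-p}=Cj^{-2}$, up to an exponentially small error. The sum over $j$ is at
most $C/\ln K+o(1)$. If there is no bad box, (\ref{red}) gives
$|\delta(z)|\le C\Theta(n\im z)$. \eop

For the remaining theorems let $\rho>0$. Define a measure on $\mathcal E$ by
\[
\Pi_n(\cdot)=n\int_J\PP\{\Psi_x\in\cdot\}\,dx.
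\]

\begin{Lemma}\label{KR}
For every $\lambda>0$, the restrictions of $\Pi_n$ to
$\{\Psi:\ |\ln|\Psi(0)||\le\lambda\}$ converge weakly to the restriction of
$\Pi$.
\end{Lemma}
\emph{Proof.} Let $\Delta$ be a bounded interval, $\varsigma=\pm1$, and $\phi$
a bounded Lipschitz function of finitely many values $M_\Psi(w_l)$. By the
description of the topology of $\mathcal E$, it suffices to show that
\begin{equation}\label{goal}
n\int_J\E[\phi(\Psi_x);\ \varsigma\Psi_x(0)>0,\ \Lambda_x\in\Delta]\,dx
\longrightarrow\frac{|\Delta|}{2|a|}\,\E\phi(\psi).
\end{equation}
Write $x=E_*+t/\sqrt n$ and
\[
\theta_t=\phi(\Psi_x)1\{\varsigma\Psi_x(0)>0\},\qquad
F_t(\Gamma)=\frac{\sqrt n}{|\Gamma|}\,\E[\theta_t;\Lambda_x\in\Gamma].
\]
The left-hand side of (\ref{goal}) is $|\Delta|\int F_t(\Delta)dt$. By
(\ref{M}) with a large $C_0$, the range $|t|>t_0$ contributes at most $C/t_0$.

\emph{Step 1.} We claim that, for small fixed $\varepsilon$ and uniformly in
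$t$,
\begin{equation}\label{st1}
F_t(\Delta)=F_t([0,\varepsilon\sqrt n])+O(\varepsilon^{1/3})+o(1).
\end{equation}
Let $\beta=\varepsilon^{2/3}$ and let $B$ be an arc of $\lfloor\beta n\rfloor$
sites. Let $\tilde\phi$ be the value of $\phi(\Psi_x)$ after resampling the
potential on $B$. Define $\tilde F_t$ as $F_t$, with $\tilde\phi$ in place of
$\phi(\Psi_x)$ and with the original $\Psi_x(0)$. Since $\tilde\phi$ does not
depend on $q|_B$, the bound on $p'_\varsigma$ in Lemma \ref{smooth} gives
\[
\tilde F_t(\Delta)-\tilde F_t([0,\varepsilon\sqrt n])
=O(\varepsilon/\beta)+o(1).
\]
Let $I$ be the $\beta n$-neighborhood of $B$. Put
$Y=n^{-1}\sum_l|Z_I(x+w_l/n)|$, and let $\tilde Y$ be its value after the
resampling. By Proposition \ref{loc},
$|\phi(\Psi_x)-\tilde\phi|\le C(Y+\tilde Y)$ up to an error which is
exponentially small in $L^1$. Both $Y$ and $\tilde Y$ are stable, with respect
to the arc opposite to $B$, and their means are $O(\sqrt\beta)$ by (\ref{LL2}).
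So (\ref{dec1}) gives $F_t-\tilde F_t=O(\sqrt\beta)+o(1)$ for both intervals.
This proves (\ref{st1}).

\emph{Step 2.} Put $\Xi_n=\Lambda_{E_*}/\sqrt n$. By Proposition \ref{X},
$\Xi_n$ is bounded in $L^2$, and $\Lambda_x/\sqrt n-\Xi_n-at\to0$ in $L^1$
uniformly in $|t|\le t_0$. Hence
\begin{equation}\label{st2}
\int_{-t_0}^{t_0}F_t([0,\varepsilon\sqrt n])\,dt=\frac1\varepsilon\,
\E\int_{-t_0}^{t_0}\theta_t\,1\{0\le\Xi_n+at\le\varepsilon\}\,dt+o(1).
\end{equation}

\emph{Step 3.} Put $\bar\theta=\frac12\E\phi(\psi)$. We claim that
\begin{equation}\label{st3}
\E\sup_\Gamma\Bigl|\int_\Gamma(\theta_t-\bar\theta)\,dt\Bigr|\to0,
\end{equation}
where the supremum is over the intervals $\Gamma\subset[-t_0,t_0]$. The sign of
$\psi(s)$, $s\in\R$, multiplied by an independent fair sign, is a stationary
two-state Markov process. It is ergodic because $\rho>0$, and $M(s+\cdot)$ is a
shift-covariant function of its jump times. By the ergodic theorem, for either
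choice of the sign $\pm$,
\[
\frac1S\int_0^S\phi(\psi(s+\cdot))\,1\{\pm\psi(s)>0\}\,ds\to\bar\theta
\quad\text{in $L^1$ as }S\to\infty.
\]
For fixed $S$ this average is a bounded continuous function of
$\psi\in\mathcal E$. Cut the range of $x$ into intervals of length $S/n$. By
Proposition \ref{Poi}, the average of $\theta_t$ over each of them is close to
$\bar\theta$ in $L^1$, uniformly over the intervals, if first $S$ and then $n$
is large. This gives (\ref{st3}).

The indicator in (\ref{st2}) selects an interval of length $\varepsilon/|a|$.
It lies inside $[-t_0,t_0]$ except with probability $O(t_0^{-2})$. By
(\ref{st3}), the right-hand side of (\ref{st2}) is therefore
$\bar\theta/|a|+O(t_0^{-2})+o(1)$. Letting $n\to\infty$, then
$\varepsilon\to0$, then $t_0\to\infty$, we obtain (\ref{goal}). \eop

\noindent\underline{Proof of Theorem \ref{T3}}: Let $a>0$; the other case is
the same with the direction of $\R$ reversed. On the event (\ref{crude}),
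$\ln|P_n(x+i/n)/b_n|$ is negative at the left end of $J$ and positive at the
right end, so $x_n$ exists. By Lemma \ref{master}(i) and (\ref{M}),
$\PP\{|x_n-E_*|>t_0/\sqrt n\}\le C/t_0$.

We show that $\Psi_{x_n}$ converges in distribution to $\Pi_*$. Let
$\mathcal F\subset\mathcal E$ be closed. Let $\mathcal F_r$ be the set of those
$\Psi$ for which there is $t\in[0,1]$ with
\[
\Psi(t+\cdot)\in\mathcal F,\qquad|\Psi(t+i)|=1,\qquad
|\Psi(s+i)|\le1\ \text{ for }s\in[t-r,t].
\]
This set is closed. Outside an event of probability $o(1)$,
$\Psi_{x_n}\in\mathcal F$ implies that $\Psi_x\in\mathcal F_r$ for all
$x\in[x_n-1/n,x_n]$. So
$\PP\{\Psi_{x_n}\in\mathcal F\}\le\Pi_n(\mathcal F_r)+o(1)$.

By Lemma \ref{master}(i) and (\ref{M}), the part of $\mathcal F_r$ where
$|\ln|\Psi(0)||>C_0v$ has $\Pi_n$-measure at most $C/v$. Lemma \ref{KR} then
gives $\limsup\Pi_n(\mathcal F_r)\le\Pi(\mathcal F_r)$. The last measure is
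finite, being at most $a^{-1}\E|M(i)|$.

As $r\to\infty$, the sets $\mathcal F_r$ decrease to the set defined by the
same conditions with all $s\le t$. For $\Pi$-almost every $\Psi$, the number
$1$ is not a critical value of $s\mapsto|\Psi(s+i)|$, and then these conditions
force $t=T(\Psi)$. So $\Pi(\mathcal F_r)\to\Pi_*(\mathcal F)$, and
\[
\limsup_{n\to\infty}\PP\{\Psi_{x_n}\in\mathcal F\}\le\Pi_*(\mathcal F).
\]
As $\Pi_*$ is a probability measure, this is convergence in distribution. The
theorem follows from (\ref{ev}) and Hurwitz's theorem. \eop

\noindent\underline{Proof of Theorem \ref{T4}}: We may assume that
$\varphi\ge0$. Take a continuous $\chi\ge0$ supported in $[-1,1]$ with
$\int\chi=1$, and put
\begin{equation}\label{Phi}
\Phi(\Psi)=\sum_{w\in\CP:\ \Psi(w)=1}\chi(\re w)\,\varphi(\im w).
\end{equation}
The expectation in the theorem equals $\int\Phi\,d\Pi_n+o(1)$. Indeed, the two
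differ only through eigenvalues within $1/n$ of the ends of $J$, whose expected
number is $o(1)$ by Lemma \ref{master}(ii), (\ref{M}) and
$n\PP(\Omega_n^c)\to0$.

Simple real roots of a real function stay real under small real perturbations.
So $\Phi$ is continuous at every $\Psi$ for which the real roots of $\Psi=1$
are simple, that is, $\Pi$-almost everywhere. Let
\[
\Phi_v=\min(\Phi,Cv)\,1\{|\ln|\Psi(0)||\le C_0v\}.
\]
By Lemma \ref{KR}, $\int\Phi_v\,d\Pi_n\to\int\Phi_v\,d\Pi$. By Lemma
\ref{master}(ii), $\Phi_v(\Psi_x)=\Phi(\Psi_x)$ on $\Omega_n\cap\{V<v\}$, and
(\ref{M}) gives $0\le\int(\Phi-\Phi_v)\,d\Pi_n\le C/v+o(1)$. Letting
$v\to\infty$, we obtain $\int\Phi\,d\Pi_n\to\int\Phi\,d\Pi$. This integral is
computed in Appendix B. \eop

\noindent\underline{Proof of Theorem \ref{T5}}: Let $\mathcal O_{K'}$ be the
set of those $\Psi$ for which $\Psi=1$ has a root $w$ with $\im w>K$, $|w|<K'$,
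$|M_\Psi(w)|\im w>35$ and
\[
\Bigl|\frac{m_*}{M_\Psi(w)}-1\Bigr|-\frac{30|m_*|}{|M_\Psi(w)|^2\im w}
>c_1\Theta(\im w).
\]
This set is open up to the constant function $1$. We have shown that
$\Psi_{x_n}\to\Pi_*$ and $x_n\to E_*$. By Proposition \ref{det} and the
continuity of $m$, the lower limit in the theorem is at least
$\Pi_*(\mathcal O_{K'})$. So it suffices to show that almost surely, for all
$\varsigma$ and $s$, the equation $\varsigma e^s\psi=1$ has roots $w_k$ with
\begin{equation}\label{lil}
\im w_k\to\infty,\qquad|M(w_k)-m_*|/\Theta(\im w_k)\to\sqrt{\pi\rho}.
\end{equation}

Let $W(t)$, $t\in\R$, be the centered counting function of $\{\xi\}$, with
$W(0)=0$. Then $M(w)-m_*=\int W(t)(t-w)^{-2}dt$. Put $\omega=-\pi\rho/a+i$, so
that $\re(m_*\omega)=0$. Define $f$ by $f(0)=0$ and
$f'(t)=\sqrt{2/\pi}\,\im(t-\omega)^{-1}$; then $\int f'^2=1$. Apply Strassen's
functional law of the iterated logarithm \cite{St} to the pair of independent
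processes $W(t)$ and $W(-t)$, $t\ge0$. It gives almost surely a sequence
$r_k\to\infty$ with
\[
W(r_kt)/\sqrt{2\rho r_k\ln\ln r_k}\to f(t)
\]
locally uniformly on $\R$. By the ordinary law of the iterated logarithm these
functions are bounded by a random multiple of $(1+|t|)^{2/3}$. Hence
\[
\frac{M(r_kw)-m_*}{\Theta(r_k)}\to\sqrt{2\rho}\int\frac{f'(t)\,dt}{t-w}
\]
locally uniformly in $\CP$. At $w=\omega$ the limit equals $i\sqrt{\pi\rho}$.

Also $M(rw)\to m_*$ as $r\to\infty$, so $r^{-1}\ln\psi(rw)\to-m_*w$ locally
uniformly in $\CP$. As $m_*\omega$ is purely imaginary, Rouch\'e's theorem
gives a root of $\varsigma e^s\psi=1$ at a point $w_k=r_k(\omega+o(1))$. These
roots satisfy (\ref{lil}). \eop

\appendix

\section{Appendix}

We prove Lemma \ref{smooth} by a Doeblin-type splitting of the transfer matrix.

By \cite[Lemma 4.2]{GK3}, $P_n(x)=\tr(S_{B^c}S_B)-2$. The singular value
decomposition writes $S_{B^c}$ as $s_1uu_1^T$ plus a matrix of norm at most
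one, with unit vectors $u,u_1$. Choose $\beta_0$ so small that always
$\|S_B\|\le e^{gn/2}$. Then
\[
|\Psi_x(0)-\Upsilon|\le e^{-gn/3},\qquad\text{where }\
\Upsilon=s_1\langle u_1,S_Bu\rangle/b_n.
\]
If one of $\Psi_x(0)$ and $\Upsilon$ has modulus at least $e^{-\sqrt n}$, then
their signs agree and the logarithms of their moduli differ by at most
$e^{-gn/4}$. So it suffices to prove the lemma for $\Upsilon$, with $s_1,u,u_1$
fixed.

By C2 the density is bounded below near some point $q_0\ne E_*$. With
$t_k=q_k-x$,
\[
A_3A_2A_1=\begin{pmatrix}t_1t_2t_3-t_1-t_3&1-t_2t_3\\t_1t_2-1&-t_2\end{pmatrix}.
\]
This is a local diffeomorphism $\R^3\to SL_2(\R)$ wherever $t_2\ne0$. So if $J$
is short, the law of $A_3A_2A_1$ dominates, for all $x\in J$, a fixed multiple
of the Haar measure on a set $A_*O$. Here $A_*$ is a fixed matrix and $O$ is a
neighborhood of the identity, which we take invariant under conjugation by
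rotations.

Use the Iwasawa coordinates in $O$ adapted to a vector $u\ne0$. They show that
the law of $A_3A_2A_1u$ dominates $\eta$ times the law of $e^UA_*R_\theta u$.
Here $R_\theta$ is the rotation by $\theta$, the variables $U$ and $\theta$ are
independent and uniform on $[-\tau,\tau]$, and the constants $\eta\in(0,1)$ and
$\tau>0$ do not depend on $u$ or $x$.

Both transition kernels commute with multiplication of $u$ by positive scalars,
and hence so does their difference. We can therefore generate each triple step
by tossing a coin: with probability $\eta$ use the second kernel, and otherwise
use the normalized remainder. The scalar factors $e^U$ can be moved to the
front. Thus $S_Bu$ has the law of
\[
e^{U_1+\dots+U_k}\,\tilde u,
\]
where $k$ is binomial with parameters $\lfloor|B|/3\rfloor$ and $\eta$, and,
given $k$, the $U_j$ are uniform and independent of each other and of
$\tilde u$.

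We have $k\ge\eta|B|/6$ except with probability $e^{-c|B|}$. By Fourier
inversion, for $k\ge3$ the density of $U_1+\dots+U_k$ is at most $Ck^{-1/2}$
and its derivative is at most $C/k$ in modulus. Given $k$ and $\tilde u$, the
sign of $\Upsilon$ is fixed, and if $\Upsilon\ne0$ then $\ln|\Upsilon|$ is a
translate of this sum. Averaging over $k\ge\eta|B|/6$ and $\tilde u$ gives
$p_\varsigma$. \eop

\section{Appendix}

We show that $\int\Phi\,d\Pi=\int\varphi\mathcal R$ for the function
(\ref{Phi}). By monotone convergence we may assume that $\varphi$ is supported
in a compact subset of $(0,\infty)$.

Let $\mathcal I(\theta)$ be the same integral with the roots of
$\Psi=e^{i\theta}$ in place of those of $\Psi=1$. It has period $\pi$. The
function $\ln\psi$ is injective in $\CP$, and by (\ref{SP}) the image of the
support of $\chi(\re w)\varphi(\im w)$ has diameter at most $C|M(i)|$. So the
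sum has at most $1+C|M(i)|$ terms, and it vanishes unless $s$ lies in an
interval of length $C|M(i)|$. As $\E|M(i)|^2<\infty$, Hurwitz's theorem and
dominated convergence show that $\mathcal I$ is continuous.

The point $\varsigma e^{-s+i\theta}$, $0\le\theta<\pi$, covers
$\C\setminus\{0\}$ once. The change of variables $w\mapsto\ln\psi(w)$ has
Jacobian $|M|^2$. Together with stationarity in $\re w$ this gives
\[
\int_0^\pi e^{2ik\theta}\mathcal I(\theta)\,d\theta=
\frac1{2|a|}\int\varphi(v)e_k(v)\,dv,\qquad
e_k(v)=\E\Bigl[|M(iv)|^2\Bigl(\psi(iv)\big/\overline{\psi(iv)}\Bigr)^k\Bigr].
\]
Clearly $e_0=|m_*|^2+\pi\rho/v$ and $e_{-k}=\bar e_k$.

Let $k\ge1$ and $\mathsf b(t)=(t-iv)/(t+iv)$. Then
$\psi(iv)/\overline{\psi(iv)}=e^{2iav}\prod\mathsf b(\xi)$. We apply the
formula for the generating functional of the Poisson process on $[-r,r]$ and
let $r\to\infty$, using the $L^2$ convergence of the sum in (\ref{psi}). This
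gives
\[
e_k=e^{2ikav+\rho\int(\mathsf b^k-1)dt}
\Bigl[\Bigl(-a+\rho\!\int\!\frac{\mathsf b^k\,dt}{t-iv}\Bigr)
\Bigl(-a+\rho\!\int\!\frac{\mathsf b^k\,dt}{t+iv}\Bigr)
+\rho\!\int\!\frac{\mathsf b^k\,dt}{t^2+v^2}\Bigr],
\]
with principal values at infinity. All four integrands are analytic in the
upper half-plane. Closing the contour there, we find that the integrals equal
$-2\pi kv$, $-i\pi$, $-i\pi$ and $0$. So $e_k=\bar m_*^2e^{-2ikv\bar m_*}$ and
$e_{-k}=m_*^2e^{2ikvm_*}$.

Since $\rho>0$, the Fourier series of $\mathcal I$ converges absolutely. Hence
\[
\mathcal I(0)=\frac1{2\pi|a|}\int\varphi(v)
\Bigl[|m_*|^2+\frac{\pi\rho}v+2\re\frac{m_*^2}{e^{-2ivm_*}-1}\Bigr]dv.
\]
The identities $2/(e^{-2i\zeta}-1)=-1+i\cot\zeta$ and
$|m_*|^2-\re m_*^2=2\pi^2\rho^2$ turn this into (\ref{R}). \eop

\end{document}
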